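\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\rH{{\mathrm H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting $B_h[g]$ sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B34, 11B75, 05A16, 05D40}
\keywords{Sidon set, $B_h[g]$ set, Cameron--Erd\H{o}s problem, hard-core model}

\begin{abstract}
A set of integers is a $B_h[g]$ set if no integer is a sum of $h$ of its elements in more than $g$ ways. We show that for fixed $h$ and $g$ there are $2^{\Theta(n^{1/h})}$ such subsets of $\{1,\dots,n\}$. This was known for $g=1$. For $h\ge3$ we find the order of the logarithm of their number uniformly in $g$. For instance, when $g\le\log n$ it is
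$$(gn)^{1/h}\log 2g+(gn)^{g/(hg+h-1)}\log n.$$
For every $h\ge2$, the count has a phase transition at $g\sim\frac{h-1}{h^2}\frac{\log n}{\log\log n}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $h\ge2$ and $g\ge1$ be integers. A set $A$ of integers is a \textit{$B_h[g]$ set} if each integer has at most $g$ representations $a_1+\dots+a_h$ with $a_1\le\dots\le a_h$ in $A$. For $g=1$ one speaks of \textit{$B_h$ sets}, and $B_2$ sets are called \textit{Sidon sets}. The largest $B_h[g]$ subset of $[n]=\{1,\dots,n\}$ has size of order $(gn)^{1/h}$; see \cite{BC,Lin}. So, for fixed $h$ and $g$, the logarithm of the number of $B_h[g]$ subsets of $[n]$ lies between constant multiples of $n^{1/h}$ and $n^{1/h}\log n$.

The problem of counting Sidon sets was posed by Cameron and Erd\H{o}s \cite{CE} in 1990. Kohayakawa, Lee, R\"odl and Samotij \cite{KLRS}, and Saxton and Thomason \cite{ST2}, proved that there are $2^{\Theta(\sqrt n)}$ of them. Recently, Yang \cite{Yang} determined their number up to a factor $2^{o(\sqrt n)}$. Dellamonica, Kohayakawa, Lee, R\"odl and Samotij \cite{DKLRS} showed that there are $2^{\Theta(n^{1/h})}$ $B_h$ sets, and refined the count for sets of given size in \cite{DKLRS2}.

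Much less is known once sums may repeat. Nathanson \cite{Nat} and Godbole, Grubb, Han and Kay \cite{GGHK} studied the sizes for which almost all subsets of $[n]$ are $B_h[g]$ sets. Balogh and Li \cite{BL} proved that there are $2^{\Theta(\sqrt n)}$ sets with at most $n/(\log n)^5$ nontrivial solutions of $a+b=c+d$. However, if $B$ is a dense Sidon set, then $\{2b,2b+1:b\in B\}$ is a $B_2[2]$ set for which the number of solutions has order $n$. To our knowledge, the logarithmic gap above has not been closed for any $g\ge2$.

Here we close it for all $h$ and $g$. We also let $g$ grow with $n$. For large $g$ a random set of size $c(gn)^{1/h}$ is a $B_h[g]$ set, so the trivial upper bound becomes sharp, and we describe how this change takes place.

\subsection{Set-up and approach}

Let $n\ge3$. For $C\subseteq[n]$, let $\cB(C)$ be the family of $B_h[g]$ subsets of $C$, and put
$$
Z_{h,g}(n)=\#\cB([n]),\qquad T=(gn)^{\frac1h},\qquad \tau=(gn)^{\frac{g}{hg+h-1}}.
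$$
If $A\in\cB([n])$, then $|A|^h/h!\le ghn$, and hence
\begin{equation}\label{eq:size}
|A|\le hT.
\end{equation}
For $L\ge1$, we say that $C\subseteq[n]$ is \textit{$L$-sparse} if there is a random $A\in\cB([n])$, with any distribution, such that $\PP(x\in A)\ge1/L$ for all $x\in C$. A uniformly random singleton shows that $[n]$ is $n$-sparse.

The upper bounds follow the outline of the container method \cite{BMS,ST}: we repeatedly replace an $L$-sparse set by a few $L^{1-\delta}$-sparse ones. Each replacement rests on two steps. In the first, we fix half of a $B_h[g]$ set and show that, typically, the other half must solve a packing problem in a set system with small intersections. In the second, we count such packings. This is done in Lemma~\ref{lem:pack}, our main new tool. It shows that if there were too many packings, then the factorial moments of the covering multiplicities would be almost log-convex, although the moment of order $g+1$ is zero.

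The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. Implied constants depend only on $h$, unless a subscript says otherwise. Logarithms are natural, $u_+=\max\{u,0\}$, and $(r)_i=r(r-1)\cdots(r-i+1)$. We write $S+x$ for $S\cup\{x\}$. We often use that an $N$-element set has at most $(eN'/u)^u$ subsets of size at most $u$ whenever $N'\ge\max\{N,u\}$.

\section{Main results}

\subsection{The case of fixed $g$}

Our first result settles the order of the exponent in the Cameron--Erd\H{o}s problem for $B_h[g]$ sets.

\begin{theorem}\label{thm:fixed}
For all $h\ge2$ and $g\ge1$ we have
$$\log Z_{h,g}(n)\asymp_{h,g}n^{\frac1h}.$$
\end{theorem}

Equivalently, for fixed $H\ge h!$ there are $2^{\Theta(n^{1/h})}$ polynomials $f$ of degree less than $n$ with coefficients in $\{0,1\}$ such that all coefficients of $f^h$ are at most $H$.

\subsection{The case of growing $g$}

For fixed $g$ we have $\tau\log n=o(T)$. So Theorem~\ref{thm:fixed} is contained in the next two theorems.

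\begin{theorem}\label{thm:three}
Let $h\ge3$ and $1\le g\le\log n$. Then
$$\log Z_{h,g}(n)\asymp T\log2g+\tau\log n.$$
\end{theorem}

The first term comes from $B_h$ sets whose elements are replaced by pseudorandom patterns, and the second from random sets. For $h=2$ and slowly growing $g$, the factor $\log 2g$ is absent.

\begin{theorem}\label{thm:two}
Let $h=2$ and $1\le g\le\log n$. Then
\begin{equation}\label{eq:two}
T+\tau\log n\ll\log Z_{2,g}(n)\ll T\log2g+\tau\log n.
\end{equation}
Moreover, there is a constant $c_0>0$ such that for $g\log2g\le c_0\log n$ we have
\begin{equation}\label{eq:two2}
\log Z_{2,g}(n)\asymp\sqrt{gn}.
\end{equation}
\end{theorem}

Since $\tau/T=T^{-(h-1)/(hg+h-1)}$, these theorems locate the transition.

\begin{corollary}\label{cor:phase}
Fix $h\ge2$ and $\gamma>0$, and let $g\sim\gamma\log n/\log\log n$ as $n\to\infty$. Then
$$\log Z_{h,g}(n)=T(\log n)^{\left(1-\frac{h-1}{\gamma h^2}\right)_++o(1)}.$$
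\end{corollary}

Larger values of $g$ are much easier, and we include them for completeness.

\begin{theorem}\label{thm:large}
Let $h\ge2$ and $\log n\le g\le n^{h-1}$. Then
$$\log Z_{h,g}(n)\asymp T\log(2n/T).$$
\end{theorem}

For $g\ge n^{h-1}$ every subset of $[n]$ is a $B_h[g]$ set. Thus, for $h\ge3$ the order of $\log Z_{h,g}(n)$ is known for all $g$ and $n$. For $h=2$ the same is true except when $g\log\log n/\log n$ lies between a small positive constant and $1/4+o(1)$. There our bounds may differ by a factor of order $\log\log n$.

The upper bounds are obtained by iterating the following more detailed statement. Put
$$\sigma=\tau(\log n)^{\frac1{hg+h-1}}.$$

\begin{theorem}\label{thm:sparse}
For each $h\ge2$ there are constants $K,K_1\ge1$ and $0<\delta<1/4$ with the following property. Let $g\le\log n$ and $(2g)^K\le L\le n$, and put
$$t=\lceil K_1\sigma+T/(\log L)^2\rceil.$$
Then an $L$-sparse set has at most $\frac12L^{2t(1-2\delta)}$ $B_h[g]$ subsets of size $2t$.
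\end{theorem}

Section~\ref{sec:pre} contains the auxiliary results. The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds and Theorem~\ref{thm:large} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

\subsection{Some basic results}

For an $L$-sparse set $C$ and $1\le j\le h$, define
$$\varphi_j(y)=L^{-j}\,\#\{(x_1,\dots,x_j)\in C^j:x_1+\dots+x_j=y\}.$$

\begin{lemma}\label{lem:energy}
If $C$ is $L$-sparse, then $|C|\le hLT$ and
$$\sum_y\varphi_j(y)^2\ll gT^jL^{-\frac{h-j}{h-1}}\qquad(1\le j\le h).$$
\end{lemma}

\begin{proof}
Let $A$ be the random set in the definition. By \eqref{eq:size}, $|C|/L\le\E|A|\le hT$. Put $F_A(\theta)=\sum_{x\in A}e^{2\pi ix\theta}$ and $F=F_C/L$. The sum to be estimated equals $\int_0^1|F|^{2j}$. For $j=1$ it is $|C|/L^2\ll T/L$. The coefficients of $F$ are nonnegative and at most those of $\E F_A$, so
$$\int_0^1|F|^{2h}\le\int_0^1|\E F_A|^{2h}\le\E\int_0^1|F_A|^{2h}\le h!\,g\,(hT)^h.$$
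The cases $1<j<h$ follow by H\"older's inequality.
\end{proof}

The next lemma is a counting form of the deletion method of R\"odl and Ruci\'nski; see \cite{JR}.

\begin{lemma}\label{lem:delete}
Let $\alpha_1,\dots,\alpha_N$ be nonempty subsets of a finite set $C$, not necessarily distinct, each of size at most $k$. Let $z>0$, $z|C|\le t$ and $\sum_iz^{|\alpha_i|}\le\mu<M$. Then all but at most
$(e/z)^t(\mu/M)^{t/(4k)}$
of the $t$-subsets of $C$ have a subset of size at least $3t/4$ which contains $\alpha_i$ for at most $M$ indices $i$.
\end{lemma}

\begin{proof}
Put $j=\lfloor t/(4k)\rfloor+1$. For $B\subseteq C$, let $\nu(B)$ be the number of $j$-tuples of indices whose sets are pairwise disjoint and contained in $B$. If $B$ is an exception, then a greedy choice gives $\nu(B)\ge M^j$. On the other hand,
$\sum_{B\subseteq C}z^{|B|}\nu(B)\le\mu^j(1+z)^{|C|}\le\mu^je^t$.
\end{proof}

\subsection{The hard-core model}

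A nonempty family $\cF$ of subsets of a finite set $V$ is \textit{hereditary} if it is closed under taking subsets. For $\xi>0$ put $\Xi(\cF)=\sum_{A\in\cF}\xi^{|A|}$. The \textit{hard-core set} of $\cF$ is the random set which equals $A\in\cF$ with probability $\xi^{|A|}/\Xi(\cF)$.

For a random $X\subseteq V$ with entropy $\rH(X)$, put $\Gamma(X)=\rH(X)+\E|X|\log\xi$. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
\Gamma(X)\le\log\Xi(\cF)\quad\text{if $X$ takes its values in $\cF$},
\end{equation}
with equality for the hard-core set. Applying this to the family of all subsets, with $\xi e^{-u}$ in place of $\xi$, we find that for every $X$ and every real $u$
\begin{equation}\label{eq:gibbs2}
\Gamma(X)\le u\,\E|X|+\xi|V|e^{-u}.
\end{equation}

The following lemma is proved by the algorithm of Campos and Samotij \cite[Theorem B]{CS}.

\begin{lemma}\label{lem:container}
Let $\cF$ be hereditary, $\xi>0$ and $R>1$. To each $A\in\cF$ one can assign disjoint sets $S,C\subseteq V$ with
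$$S\subseteq A\subseteq S\cup C,\qquad|S|\le\log\Xi(\cF)/\log R,$$
so that $C$ is determined by $S$, and every $x\in C$ lies in the hard-core set of $\cF_{S,C}=\{X\subseteq C:S\cup X\in\cF\}$ with probability at least $\xi/R$.
\end{lemma}

\begin{proof}
Order $V$, and start with $S=\emptyset$ and $C=V$. As long as some $x\in C$ violates the last condition, remove the first such $x$ from $C$, and add it to $S$ if $x\in A$. The probability in question is $\xi\,\Xi(\cF_{S+x,C\setminus\{x\}})/\Xi(\cF_{S,C})$. So $\Xi(\cF_{S,C})$ drops by a factor at least $R$ whenever $S$ grows. It never increases and stays at least $1$, which bounds $|S|$. Running the procedure on the final $S$ instead of $A$ gives the same steps, and hence the same $C$.
\end{proof}

Now let $X$ be the hard-core set of a hereditary family $\cF$. For $0<p\le1$, keep each element of $X$ independently with probability $p$, and call the result the \textit{$p$-thinning} of $X$. It equals $S\in\cF$ with probability
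$$\pi(S)=\frac{(p\xi)^{|S|}\Xi_S}{\Xi(\cF)},\qquad\text{where}\quad\Xi_S=\sum_{S\subseteq A\in\cF}((1-p)\xi)^{|A|-|S|}.$$
Put $\mu_S(x)=\xi\,\Xi_{S+x}/\Xi_S$ if $x\notin S$ and $S+x\in\cF$, and $\mu_S(x)=0$ otherwise. We view $\mu_S$ as a measure on $V$. Since $\cF$ is hereditary, $\mu_S(x)\le\xi$. Since $\pi(S+x)=p\mu_S(x)\pi(S)$ for $x\notin S$, the $p$-thinning $S$ satisfies
\begin{equation}\label{eq:mecke}
\E\sum_{x\in S}\Theta(x,S\setminus\{x\})=p\,\E\sum_{x\in V}\mu_S(x)\Theta(x,S)
\end{equation}
for every function $\Theta$. In particular, $\E\mu_S(V)=\E|X|$.

For a suitable $p$, one more element has little effect on $\mu_S$. This is a version of the pinning lemma of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. Kozma and Samotij \cite{KS} applied a related idea to sparse hypergraphs.

\begin{lemma}\label{lem:pin}
Suppose that all members of $\cF$ have size at most $t$, and that $\xi|V|\le te^\ell$ with $\ell\ge1$. For each $0<\varepsilon<1$ there is $p\in(1-\varepsilon,1)$ for which the $p$-thinning $S$ satisfies
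$$
I(p):=\E\sum_{x,x'\in V}\mu_S(x)\frac{(\mu_S(x')-\mu_{S+x}(x'))_+^2}{\mu_S(x')}\le\frac{4\ell t}{\varepsilon}.
$$
Terms with $\mu_S(x')=0$ are omitted.
\end{lemma}

\begin{proof}
Put $\psi(u)=u\log(u/\xi)$ and $\Psi(p)=\E\sum_{x'}\psi(\mu_S(x'))$. For $0\le u\le\xi$ we have $-\ell u-\xi e^{-\ell}\le\psi(u)\le0$. Hence $-2\ell t\le\Psi(p)\le0$.

From $\partial_p\Xi_S=-\mu_S(V)\Xi_S$ and $\mu_S(x')\mu_{S+x'}(x)=\mu_S(x)\mu_{S+x}(x')$ we get
\begin{gather*}
\partial_p\pi(S)=\pi(S)\big(|S|/p-\mu_S(V)\big),\\
\partial_p\mu_S(x')=-\sum_x\mu_S(x)\big(\mu_{S+x}(x')-\mu_S(x')\big).
\end{gather*}
Apply \eqref{eq:mecke} to the term containing $|S|/p$. With $a=\mu_{S+x}(x')$ and $b=\mu_S(x')$, this gives
$$\Psi'(p)=\E\sum_{x,x'}\mu_S(x)\big(\psi(a)-\psi(b)-\psi'(b)(a-b)\big).$$
(If $b=0$, then $a=b=0$ for all $p$, and the term is absent.) Since $\psi''(u)=1/u$, the last bracket is at least $(b-a)_+^2/(2b)$. So $I(p)\le2\Psi'(p)$, and the mean value theorem finishes the proof.
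\end{proof}

\subsection{Counting packings}

\begin{lemma}\label{lem:pack}
Let $g,t,\Delta$ be positive integers, and let $\xi,\lambda,\ell,D,Q$ be positive numbers with
\begin{equation}\label{eq:pack1}
8\le\ell\le Q,\qquad \frac{2g}{Q}\le\lambda\le g\le Q,\qquad\Delta\Big(\frac{\lambda}{2g}\Big)^g\ge512g^2\ell D.
\end{equation}
Let $N_y$, $y\in Y$, be subsets of a finite set $V$ such that
\begin{enumerate}
\item[(a)] $\xi|V|\le te^\ell$ and $\lambda|Y|\le t\Delta/4$;
\item[(b)] each $x\in V$ lies in $N_y$ for at least $\Delta$ indices $y$;
\item[(c)] whenever $x\in N_y$, at most $D$ indices $y'$ (counting $y'=y$) satisfy both $x\in N_{y'}$ and $\xi|N_y\cap N_{y'}|>Q^{-12}$.
\end{enumerate}
Then at most $(e^{\ell/2}/\xi)^t$ sets $X\subseteq V$ of size $t$ satisfy $|X\cap N_y|\le g$ for all $y\in Y$.
\end{lemma}

\begin{proof}
Suppose that there are more. Shrinking the sets $N_y$, we may assume that equality holds in (b). Write $r_X(y)=|X\cap N_y|$, and for $x\in X$ and $1\le i\le g$ put
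$$d_i(x,X)=\sum_{y:\,x\in N_y}(r_X(y)-1)_{i-1}.$$

We first pass to a family in which no $d_i$ is much larger than its mean. Let $a^*=g\lceil\log_2Q\rceil\le Q^2$. For $a\in\{0,\dots,a^*\}^g$, let $\cF_a$ consist of the sets $X\subseteq V$ with $|X|\le t$, with $r_X(y)\le g$ for all $y$, and with
$$d_i(x,X)\le m_i:=2^{-a_i}g^{i-1}\Delta\qquad(x\in X,\ 1\le i\le g).$$
These families are hereditary. For $a=0$ the last condition is automatic, so $\log\Xi(\cF_0)\ge\ell t/2$. Choose $a$ to maximize
$$\log\Xi(\cF_a)+(a_1+\dots+a_g)\,t/Q^3,$$
and let $X$ be the hard-core set of $\cF_a$. Then $\Gamma(X)\ge\ell t/2-t$. By \eqref{eq:gibbs2} with $u=\ell$, we get $\E|X|\ge t/4$. Define
$$M_i=\E\sum_{y\in Y}(r_X(y))_i\qquad(0\le i\le g+1).$$
Thus $M_0=|Y|$, $M_1\ge t\Delta/4\ge\lambda M_0$ and $M_{g+1}=0$.

Suppose that $a_i<a^*$, and let $X'=\{x\in X:d_i(x,X)>m_i/2\}$. The set $X\setminus X'$ belongs to the family obtained by increasing $a_i$ by one. By \eqref{eq:gibbs} and the choice of $a$, we have $\Gamma(X\setminus X')\le\Gamma(X)-t/Q^3$. Subadditivity of entropy and \eqref{eq:gibbs2} with $u=2Q$ now give
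$$t/Q^3\le\Gamma(X')\le2Q\,\E|X'|+te^{-Q}.$$
As $e^Q\ge2Q^3$, it follows that $\E|X'|\ge t/(4Q^4)$. Since $M_i=\E\sum_{x\in X}d_i(x,X)$, we conclude that
\begin{equation}\label{eq:cap}
m_i\le8Q^4M_i/t.
\end{equation}

We will show by induction that
\begin{equation}\label{eq:ratio}
M_i\ge\Big(1-\frac1{2g}\Big)^{i-1}\lambda M_{i-1}\qquad(1\le i\le g+1),
\end{equation}
which contradicts $M_{g+1}=0$. Assume that \eqref{eq:ratio} holds up to some $i\le g$. Then $M_i\ge(\lambda/2)M_{i-1}$ and $M_i\ge(\lambda/2)^{i-1}t\Delta/4$. If $a_i=a^*$, then $m_i\le(g/Q)^{i-1}\Delta\le4M_i/t$. So \eqref{eq:cap} holds in this case too.

Take $p$ from Lemma~\ref{lem:pin} with $\varepsilon=1/(2g)$. Let $S$ be the $p$-thinning of $X$, and put $w(y)=(r_S(y))_{i-1}\le g^{i-1}$ and $q=p^{i-1}\ge1/2$. We have $\E\sum_y(r_S(y))_j=p^jM_j$ for every $j$. Hence, by \eqref{eq:mecke},
\begin{gather*}
\E\sum_yw(y)=qM_{i-1},\qquad\E\sum_yw(y)\mu_S(N_y)=qM_i,\\
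\E\sum_yw(y)\sum_{x,x'\in N_y}\mu_S(x)\mu_{S+x}(x')=qM_{i+1}.
\end{gather*}
Define $M^*$ by $qM^*=\E\sum_yw(y)\mu_S(N_y)^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:star}
M^*\ge M_i^2/M_{i-1}\ge(\lambda/2)M_i\ge(\lambda/2)^it\Delta/4.
\end{equation}

It remains to compare $M_{i+1}$ with $M^*$. Let $f(x,x')$ be the sum of $w(y)$ over all $y$ with $x,x'\in N_y$. Then
$$q(M^*-M_{i+1})=\E\sum_{x,x'}f(x,x')\mu_S(x)\big(\mu_S(x')-\mu_{S+x}(x')\big)\le\sqrt{I(p)\,\Omega},$$
where
$$\Omega=\E\sum_{x,x'}f(x,x')^2\mu_S(x)\mu_S(x')=\E\sum_{y,y'}w(y)w(y')\mu_S(N_y\cap N_{y'})^2.$$
For pairs with $\xi|N_y\cap N_{y'}|>Q^{-12}$, we bound $w(y')$ by $g^{i-1}$ and one factor $\mu_S(N_y\cap N_{y'})$ by $\mu_S(N_y)$. By (c), the other factor sums over $y'$ to at most $D\mu_S(N_y)$. So these pairs contribute at most $g^{i-1}DqM^*$. As $\mu_S(x)\le\xi$, the remaining pairs contribute at most
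$$Q^{-12}\,\E\sum_x\mu_S(x)\Big(\sum_{y:\,x\in N_y}w(y)\Big)^2\le Q^{-12}m_i\,qM_i.$$
Here we used that, when $\mu_S(x)>0$, the inner sum is $d_i(x,S+x)\le m_i$.

Combining these estimates with $I(p)\le8g\ell t$, \eqref{eq:cap}, \eqref{eq:star} and \eqref{eq:pack1}, we obtain
\begin{align*}
\Big(1-\frac{M_{i+1}}{M^*}\Big)_+^2&\le\frac{16g^i\ell tD}{M^*}+\frac{128g\ell}{Q^8}\Big(\frac{M_i}{M^*}\Big)^2\\
&\le\frac{64\ell D}{\Delta}\Big(\frac{2g}\lambda\Big)^i+\frac{128}{g^2Q^4}\le\frac1{4g^2}.
\end{align*}
Therefore $M_{i+1}\ge(1-\frac1{2g})M_i^2/M_{i-1}$, which gives \eqref{eq:ratio} for $i+1$.
\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Let $C$ be $L$-sparse. The constants $c_1,c_2,\delta$ below depend only on $h$. After them we choose $K_1$, and then $K$, sufficiently large. Note that $t\ge K_1$, $L\ge2^K$ and $g\le L^{1/K}$. In this proof, $o(\cdot)$ refers to $K\to\infty$, uniformly in the other parameters. By \eqref{eq:size} we may assume that $t\le hT$. Put
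$$\eta=L^{-\frac1{4h}},\qquad J=48hg,\qquad\cL=L(\log L)^3.$$
Since $|C|\le hLT$, we have $\binom{|C|}{j}\le\cL^j$ for all $j\ge t/2$.

\smallskip
\textit{Step 1: good sets.} For a set $f\subseteq C$ with $1\le|f|\le h$ and sum $y$, write $\varphi(f)=\varphi_{|f|}(y)$. An $(h-1)$-subset $d$ of $C$ is \textit{light} if $\varphi(f)\le\eta$ for all nonempty $f\subseteq d$. An $h$-subset $f$ of $C$ is \textit{good} if $\varphi(f)\le\eta^{-1/16}$ and all its $(h-1)$-subsets are light.

By Lemma~\ref{lem:energy}, for $j<h$ there are $O(gT^j\eta^2)$ integers $y$ with $\varphi_j(y)>\eta$, and there are $O(gT^h\eta^{1/8})$ with $\varphi_h(y)>\eta^{-1/16}$. A $B_h[g]$ set has at most $g$ subsets of given size $j\le h$ and given sum. Hence, by \eqref{eq:size}, the number of $h$-subsets of any $A\in\cB(C)$ that are not good is
\begin{equation}\label{eq:bad}
O(g^2T^h\eta^{1/8})=o(t^h).
\end{equation}

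For any $U\subseteq C$ and any $y$ we have
\begin{equation}\label{eq:light}
\sum_dL^{-|d\setminus U|}\le(|U|+1)^h\eta,
\end{equation}
where $d$ runs over the light sets with sum $y$ that are not contained in $U$. Indeed, once $d\cap U$ is fixed, the sets $d\setminus U$ have a common size $j\ge1$ and a common sum. If there is one of them, then by lightness there are at most $L^j\eta$.

\smallskip
\textit{Step 2: typical sets.} We consider two kinds of configurations. Each has a support $\alpha\subseteq C$, and its \textit{weight} is $L^{-|\alpha|}$.

A \textit{collision} is an ordered pair of distinct light sets with equal sums, and its support is their union. By \eqref{eq:light}, collisions have total weight $O(T^{h-1}\eta)$.

A \textit{ladder} is a sequence $(x_j,d_j,d_j')_{0\le j\le J}$ with $|d_j|=|d_j'|=h-1$ such that, for some $y\ne y'$, all sets $d_j+x_j$ are good with sum $y$ and all sets $d_j'+x_j$ are good with sum $y'$. Its support is $\bigcup_j(d_j\cup d_j')$. The $x_j$ need not be distinct. We claim that ladders have total weight
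\begin{equation}\label{eq:ladder}
O\big(LT^{2h-1}(L\eta^{7/8})^J\big).
\end{equation}

The triple with $j=0$ contributes $O(LT^{2h-1})$ and determines $y$ and $y'$. Suppose that the triples before the $j$th are chosen, and let $U$ be the union of their sets $d_i\cup d_i'$. We must bound the sum of $L^{-|(d\cup d')\setminus U|}$ over the next triple $(x,d,d')$. Put $\Pi=(3hJ)^h$. Consider first the sum of $L^{-|d\setminus U|}$ over the pairs $(x,d)$ for which $d+x$ is good with sum $y$. The pairs with $d\cap U=\emptyset$ contribute at most $L\eta^{-1/16}$. The others contribute at most $L\Pi\eta$, by the argument for \eqref{eq:light} applied to the sets $(d\setminus U)+x$.

By \eqref{eq:light} with $U\cup d$ in place of $U$, the triples with $d'\not\subseteq U\cup d$ therefore contribute at most $L(\eta^{-1/16}+\Pi\eta)\Pi\eta$. By symmetry, so do those with $d\not\subseteq U\cup d'$. In the remaining triples $d\setminus U=d'\setminus U$. As $d\ne d'$, the set $d$ then meets $U$, and there are at most $\Pi$ choices for $d'$. These triples contribute at most $L\Pi^2\eta$. The total is at most $5\Pi^2L\eta^{15/16}\le L\eta^{7/8}$, which proves \eqref{eq:ladder}.

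We apply Lemma~\ref{lem:delete} twice, with $z=t/(hLT)\le1/L$. For collisions take $k=2h$ and $M/\mu=\eta^{-1/2}$. For ladders take $k=4hJ$ and $M/\mu=\eta^{-J/8}$. It follows that, with at most
\begin{equation}\label{eq:atypical}
2\cL^t\eta^{t/(128h)}
\end{equation}
exceptions, every $t$-set $B\subseteq C$ has a subset $B'$ of size at least $t/2$ which supports only $O(T^{h-1}\eta^{1/2})$ collisions and $O(LT^{2h-1}(L\eta^{3/4})^J)$ ladders. We call such $B$ \textit{typical}.

\smallskip
\textit{Step 3: extensions of a typical set.} Fix a typical $B$ and its subset $B'$. For $y\in Y=[hn]$, let $N_y^*$ be the set of $x\in C\setminus B$ such that $d+x$ is good with sum $y$ for some $d\subseteq B'$. Call a triple $(x,y,y')$ \textit{heavy} if
$$y\ne y',\qquad x\in N_y^*\cap N_{y'}^*,\qquad|N_y^*\cap N_{y'}^*|>L\eta^{1/2}.$$
A heavy triple gives at least $(L\eta^{1/2})^J$ ladders supported in $B'$ with $x_0=x$ and sums $y,y'$. Since $\eta^{J/4}=L^{-3g}$, there are $O(T^{2h-1}L^{-2g})$ heavy triples. Remove $x$ from $N_y^*$ whenever $(x,y,y')$ is heavy for more than $t^{h-1}L^{-g}$ values of $y'$, and call the resulting sets $N_y$. This destroys only $o(t^h)$ incidences $(x,y)$.

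Suppose that $X_0\subseteq C\setminus B$ has size $t$ and $B\cup X_0\in\cB(C)$. Distinct elements of $X_0\cap N_y$ give distinct representations of $y$, so $|X_0\cap N_y|\le g$. By \eqref{eq:bad} and the bound on collisions, the number of pairs $(x,y)$ with $x\in X_0\cap N_y$ is at least
$$t\binom{|B'|}{h-1}-o(t^h)\ge3c_1t^h$$
for some constant $0<c_1<1/4$. Put $\Delta=\lceil c_1t^{h-1}\rceil$, and let $V$ be the set of all $x$ that lie in $N_y$ for at least $\Delta$ indices $y$. No $x$ has more than $t^{h-1}$ such indices. Hence $|X_0\cap V|\ge2c_1t\ge t_1:=\lceil c_1t\rceil$.

We apply Lemma~\ref{lem:pack} to the sets $N_y\cap V$, with $t_1$ in place of $t$ and
\begin{gather*}
\xi=\eta^{-1/4}/\cL,\qquad e^\ell=\eta^{-1/4},\qquad\lambda=c_2t^h/n,\\
D=1+t^{h-1}L^{-g},\qquad Q=g(\log L)^{2h+1},
\end{gather*}
where $c_2=\min\{h^{-h},c_1^2/(4h)\}$. Conditions (a) and (b) and the first two conditions in \eqref{eq:pack1} follow from the definitions and $T/(\log L)^2\le t\le hT$. Condition (c) holds because $\xi L\eta^{1/2}\le\eta^{1/4}\le Q^{-12}$. Finally, $\Delta/D\ge\frac12c_1\min\{t^{h-1},L^g\}$ and $t^{hg+h-1}\ge K_1^g(gn)^g\log n$. Therefore
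$$\frac\Delta D\Big(\frac\lambda{2g}\Big)^g\ge\frac{c_1}2\min\Big\{\Big(\frac{c_2K_1}2\Big)^g\log n,\ \Big(\frac LQ\Big)^g\Big\}\ge512g^2\ell,$$
as $\ell\le\log L\le\log n$.

So there are at most $(\cL\eta^{1/8})^{t_1}$ possibilities for the $t_1$ smallest elements of $X_0\cap V$, and at most $\cL^{t-t_1}$ for the rest of $X_0$. Taking \eqref{eq:atypical} into account, we see that the number of members of $\cB(C)$ of size $2t$ is at most
$$\cL^{2t}\big(2\eta^{t/(128h)}+\eta^{c_1t/8}\big)\le\tfrac12L^{2t(1-2\delta)}$$
for a small enough $\delta$. \qed

\subsection{The upper bounds in Theorem~\ref{thm:three} and in \eqref{eq:two}}

Let $\Phi(L)$ be the maximum of $\log\#\cB(C)$ over all $L$-sparse sets $C$. Let $(2g)^K\le L\le n$, let $C$ be $L$-sparse, and take $t$ as in Theorem~\ref{thm:sparse} and $\xi=L^{2\delta-1}$. Each member of $\cB(C)$ is a disjoint union of members of size $2t$ and one smaller set. Hence
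$$\Xi(\cB(C))\le\sum_{i<2t}\binom{|C|}i\sum_{k\ge0}2^{-k}\le L^{O(t)}.$$
Apply Lemma~\ref{lem:container} to $\cB(C)$ with $R=L^\delta$. The sets $S$ have size $O(t)$, so there are at most $L^{O(t)}$ of them. The set accompanying each $S$ is $L^{1-\delta}$-sparse. Thus
$$\Phi(L)\le\Phi(L^{1-\delta})+O(\sigma\log L+T/\log L).$$
Iterating from $L=n$ and summing two geometric series, we find some $L<(2g)^K$ with
$$\log Z_{h,g}(n)\le\Phi(L)+O(\sigma\log n+T).$$
If $g\ge\log\log n$, then $\sigma\le e\tau$. Otherwise, $\log(T/\tau)\gg\log n/\log\log n$, and so $\sigma\log n\ll T$. In both cases
\begin{equation}\label{eq:iterate}
\log Z_{h,g}(n)\le\Phi(L)+O(\tau\log n+T).
\end{equation}
By \eqref{eq:size} and Lemma~\ref{lem:energy}, $\Phi(L)\le hT\log(eL)\ll T\log2g$. \qed

\subsection{The upper bound in \eqref{eq:two2}}

Let $h=2$ and $g\log2g\le c_0\log n$ with $c_0$ small. Then $\tau\log n\le Tn^{-1/(6g)}\log n\ll T$. Let $\Phi^*(L)$ be the maximum of $\log\#\cB(C)$ over all $C\subseteq[n]$ with $|C|\le LT$. Then $\Phi(L)\le\Phi^*(2L)$ and $\Phi^*(L)\le LT$. In view of \eqref{eq:iterate}, it is enough to prove that
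\begin{equation}\label{eq:rec}
\Phi^*(L)\le\Phi^*(L^{7/8})+O(TL^{-1/8}\log L)
\end{equation}
for all $L\le2(2g)^K$ that exceed an absolute constant.

Let $|C_0|\le LT$. Apply Lemma~\ref{lem:container} to $\cB(C_0)$ with $\xi=L^{-9/8}$ and $R=e^{1/1000}$. Since $\log\Xi(\cB(C_0))\le\xi LT$, the sets $S$ have size $O(TL^{-1/8})$. So \eqref{eq:rec} follows if each accompanying set $C$ has size at most $L^{7/8}T$. Suppose that some $C$ is larger.

Let $X$ be the hard-core set of the corresponding family $\cF_{S,C}$, and let $W$ contain each element of $C$ independently with probability $\xi$. Given the status of all other elements, $x\in X$ has probability at most $\xi$. Hence we can couple the two sets so that
\begin{equation}\label{eq:couple}
X\subseteq W,\qquad\E|W\setminus X|\le\xi|C|/1000.
\end{equation}
We will show that so few deletions cannot turn $W$ into a $B_2[g]$ set.

Put $m=\lceil4g/\xi\rceil$, $w_0=\xi^{-20g}(1-\xi)^{-m}$ and $\theta=1/(2mw_0^2)$, so that $1/\theta\le L^{O(g)}$. Let $P$ be the set of integers with at least $\theta|C|$ representations as a difference of two elements of $C$. It is symmetric and contains $0$. As $C$ is $(2/\xi)$-sparse, Lemma~\ref{lem:energy} shows that $a-b=a'-b'$ has $O(gT^2\xi^{-4})$ solutions in $C$. Hence $|P|\le L^{O(g)}$. Put
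$$\rho=L^{1/4},\qquad m_1=\lceil2\rho m\rceil,\qquad j=\lceil\log m_1/\log\rho\rceil,$$
and let $P^*$ be the $(2j+1)$-fold sumset of $P$. For large $L$ and small $c_0$ we have
$$m_1\le|C|^2/(10n),\qquad|P^*|\le e^{O(g\log2g)}\le|C|/10.$$

A \textit{box} with sum $y$ is a pair of $m$-sets $U$ and $y-U$ in $C$, its \textit{sides}, such that no difference between elements of opposite sides lies in $P$. In particular, the sides are disjoint. The box \textit{uses} the pairs $\{a,y-a\}$ with $a\in U$.

From any $m_1$ pairs in $C$ with sum $y$ and differences outside $P^*$ one can select a box. To see this, take one element of each pair, and join $a$ to $a'$ if $a+a'-y\in P$. A closed walk through $a$ of odd length at most $2j+1$ would give $2a-y\in P^*$. So there are no loops, and all balls of radius at most $j$ are bipartite. Since $\rho^j\ge m_1$, every vertex is the centre of such a ball which grows by a factor at most $\rho$ when its radius is increased by one. Keep the larger colour class of this ball, delete the enlarged ball, and repeat. This gives an independent set of size at least $m_1/(2\rho)\ge m$, and any $m$ of its elements form a side of a box.

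At least $0.45|C|^2$ unordered pairs have difference outside $P^*$. Select boxes from them greedily, using no pair twice. Fewer than $2nm_1\le|C|^2/5$ of these pairs remain. So we obtain at least $|C|^2/(4m)\ge\xi|C|^2/(20g)$ boxes. A box containing $x$ is determined by its sum $y$, and $y-x\in C$, so $x$ lies in at most $|C|$ boxes.

For a box $\omega$ with sides $U$ and $y-U$, put $k=|W\cap U|$. Let $w_\omega=\xi^{-k}(1-\xi)^{k-m}$ if $k\le20g$ and $W\cap(y-U)=y-(W\cap U)$, and let $w_\omega=0$ otherwise. Then $w_\omega\le w_0$. Given the intersection of $W$ with either side, the mean of $w_\omega$ is $1$ if that intersection has at most $20g$ elements, and $0$ if not. If $w_\omega\ne0$, then $\omega$ contains at least $k-g$ elements of $W\setminus X$. Since $k$ is binomial with mean between $4g$ and $5g$,
$$\E\big[w_\omega(k-g)\big]\ge\E k-g-\E[k^2]/(20g)\ge g.$$
So, writing $F(x)=\sum_{\omega\ni x}w_\omega$, we have
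\begin{equation}\label{eq:low}
\E\sum_{x\in W\setminus X}F(x)\ge\xi|C|^2/20.
\end{equation}

Now fix $x$. In a box containing $x$, call the side without $x$ the far side. If $\omega$ and $\omega'$ contain $x$ and neither meets the far side of the other, then averaging over the two far sides gives $\E[1_{x\in W}w_\omega w_{\omega'}]\le\xi$. If $\omega'$ has sum $y'$ and contains an element $b$ of the far side of $\omega$, then $(y'-x)-(y'-b)$ is a representation of $b-x\notin P$. So each $\omega$ admits at most $m\theta|C|$ such $\omega'$. It follows that
$$\E[1_{x\in W}F(x)^2]\le\xi|C|^2(1+2m\theta w_0^2)=2\xi|C|^2.$$
By \eqref{eq:couple} and the Cauchy--Schwarz inequality, the left side of \eqref{eq:low} is at most $\xi|C|^2/\sqrt{500}$. This contradiction proves \eqref{eq:rec}. \qed

\section{Proofs of the lower bounds}\label{sec:lower}

Since $Z_{h,g}(n)\ge2$, we may assume that $n$ is large in terms of $h$.

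\subsection{The terms $T$ and $T\log2g$}

Let $g\le\log n$. We blow up a $B_h$ set, as Lindstr\"om \cite{Lin} did. Let $q\le\sqrt n$ be a positive integer. By the theorem of Bose and Chowla \cite{BC}, there is a $B_h$ set $B\subseteq\{0,\dots,\lfloor n/(hq)\rfloor-1\}$ with $|B|\gg(n/q)^{1/h}$. Let $\mathcal P$ be a family of subsets of $[q]$ such that
\begin{equation}\label{eq:pattern}
\#\{(x_1,\dots,x_h)\in P_1\times\dots\times P_h:x_1+\dots+x_h=y\}\le g
\end{equation}
for all $P_1,\dots,P_h\in\mathcal P$ and all $y$. For any choice of $P_b\in\mathcal P$, the set $\bigcup_{b\in B}(hqb+P_b)$ is a $B_h[g]$ set. Indeed, a sum of $h$ of its elements determines the sum of the corresponding $b$, and so their multiset. Therefore
\begin{equation}\label{eq:blow}
\log Z_{h,g}(n)\gg(n/q)^{1/h}\log\#\mathcal P.
\end{equation}
Taking $q=\lfloor g^{1/(h-1)}\rfloor$ and all subsets of $[q]$, we get $\log Z_{h,g}(n)\gg T$.

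Next, let $h\ge3$. To gain the factor $\log2g$ we may assume that $g$ is large. Put $u=\lfloor cg^{1/(4h-5)}\rfloor$ with a small constant $c>0$, and $q=u^5$. Let $\mathcal P$ consist of the sets $P\subseteq[q]$ with $u^4/2\le|P|\le2u^4$ and
$$\Big|\sum_{x\in P}e^{2\pi iax/q}\Big|\le4\sqrt{q\log q}\qquad(1\le a<q).$$
By Hoeffding's inequality, a random subset of $[q]$ of density $1/u$ lies in $\mathcal P$ with probability at least $1/2$. Hence $\#\mathcal P\ge\frac12u^{u^4/2}$. By Fourier inversion modulo $q$ and Parseval's identity, the left side of \eqref{eq:pattern} is
$$\ll u^{4h}/q+(q\log q)^{\frac{h-2}2}u^4\ll u^{4h-5},$$
because $5h/2-1<4h-5$. So \eqref{eq:pattern} holds for small $c$, and \eqref{eq:blow} gives
$$\log Z_{h,g}(n)\gg n^{1/h}u^{4-5/h}\log u\gg T\log2g.$$

\subsection{The term $\tau\log n$}\label{sec:random}

Here we only assume that $g\le(\log n)^{h+1}$. We use the alteration method; the exponent in $\tau$ also appears in Cilleruelo's greedy construction \cite{Cil}. Put $s=c\tau$ with a small constant $c>0$. Let $W$ contain each element of $[n]$ independently with probability $p=s/n$.

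We identify a representation of an integer with its vector of multiplicities. A \textit{$k$-system} is a set of $k$ linearly independent representations of one integer. Its \textit{excess} is $hk-v$, where $v$ is the number of distinct summands involved. List the $hk$ summands in order. For excess $m$ there are at most $(hk)^{2m}$ patterns of coincidences among them. For each pattern, the $v$ values satisfy $k-1$ independent linear equations. So the expected number of $k$-systems of excess $m$ in $W$ is at most
$$(hk)^{2m}s^{hk-m}n^{1-k}/k!.$$

Call a $k$-system \textit{bad} if $k=g+1$, or if $k\le2h$ and its excess is at least $h$. Since $cn^{1/(2h-1)}\le s\le T$ and $(g+1)!\ge(g/e)^g$, the expected number of bad systems is at most
$$2e^gc^{hg+h-1}s+O(g^{2h})\le s/50.$$

A set without bad systems is a $B_h[g]$ set. Otherwise, some integer has $g+1$ representations, and these are linearly dependent. Take a minimal dependent subfamily, with $k+1$ members, say. Then $k\ge2$, and any $k$ of them form a system. Every summand occurs in at least two members, so this system has excess at least $hk-h(k+1)/2$. This is at least $h$ if $k\ge3$. If $k=2$, then one member is a convex combination of the other two and involves all their summands, so the excess is again at least $h$. Choosing $h$ repeated occurrences of summands, together with their first occurrences, we find a bad subsystem with at most $2h$ members. This is a contradiction.

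With probability at least $1/2$, the set $W$ has at least $0.9s$ elements and at most $0.1s$ bad systems. It then contains a $B_h[g]$ set of size $\lceil s/2\rceil$. Hence $Z_{h,g}(n)p^{s/2}\ge1/2$. As $p\le n^{-1/3}$, we get $\log Z_{h,g}(n)\gg\tau\log n$. Theorems~\ref{thm:three} and \ref{thm:two} are now proved. \qed

\subsection{Proof of Theorem~\ref{thm:large}}

The upper bound is immediate from \eqref{eq:size}. Since $g\ge\log n$, we have $\tau\ge Tn^{-1/g}\ge T/e$. So for $g\le(\log n)^{h+1}$ the lower bound was obtained in Section~\ref{sec:random}.

For larger $g$, let $W\subseteq[n]$ be random of density $p=cT/n$, with $c$ small. Let $r(y)$ count the ordered $h$-tuples in $W$ with sum $y$, and put $k=\lceil2\log n\rceil$. Given at most $hk$ old values, there are $O((hk)^{h-j}n^{j-1})$ tuples with sum $y$ and exactly $j\ge1$ distinct new values, and at most $(hk)^h$ with none. As $pn\ge hk$, choosing $k$ tuples one after another gives
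$$\E\,r(y)^k\le\big(O((pn)^h/n)+(hk)^h\big)^k\le(g/e)^k.$$
Thus $\PP(r(y)>g)\le n^{-2}$. With probability at least $1/2$, the set $W$ is therefore a $B_h[g]$ set of size at least $pn/2$. Hence $Z_{h,g}(n)\ge\frac12p^{-pn/2}$, as required. \qed

\end{document}
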